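\documentclass[letterpaper,twocolumn,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Efficient fault-tolerant decoding of topological color codes\\ up to the full fault distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Triangular color codes are attractive for fault-tolerant quantum computation, but minimum-weight decoding of color codes is NP-hard, and efficient decoders for noisy syndromes have not been shown to attain the full distance. Here, we give a deterministic decoder for the triangular 4.8.8 codes that runs in polynomial time on every input. It applies to any number of rounds of a geometrically local measurement circuit. If the circuit has fault distance $D$, the decoder corrects every set of fewer than $D/2$ faults. It also has a threshold: with $N$ possible faults occurring at a small enough rate $p$, it fails with probability $O(N(Cp)^{\lceil D/2\rceil})$ for a constant $C$. The radius and the exponent are both optimal. The decoder is a local search over moves that may span the whole experiment. The degree of its running time is large, and we do not claim to raise the threshold values estimated numerically for other decoders.
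\end{abstract}

\maketitle

\section{Introduction}
A quantum memory is useful if it works below some threshold error rate, and if its logical error rate then falls quickly with its size. Topological codes meet both requirements with local interactions on a plane \cite{Dennis}. Among them, the triangular color codes are notable for their transversal Clifford gates \cite{Bombin}. Their performance, however, depends on the classical algorithm that interprets the syndrome. A code of distance $d$ can correct $\lfloor(d-1)/2\rfloor$ errors. We would like a decoder that keeps this radius when the syndrome is noisy, has a threshold, and is efficient.

The integer program of Landahl, Anderson, and Rice \cite{Landahl} finds a correction of minimum weight and has the first two properties. This optimization is NP-hard for color codes \cite{WaltersTurner,GuHard,Bazzi}. Stephens \cite{Stephens} obtained an efficient fault-tolerant decoder for the triangular 4.8.8 codes by extending Delfosse's projection onto surface codes \cite{Delfosse}. He estimated thresholds of $0.0208$ for phenomenological noise and $0.00143$ for circuit noise. He also found that the decoder falls short of the full distance, because it ignores correlated circuit errors and fails on some low-weight configurations, and he left both problems open. Later matching decoders improved the thresholds and the effective distance \cite{Kubica,Chamberland,Sahay,Gidney,Lee,Liu}.

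Three recent developments give stronger guarantees. First, Walters \cite{Walters} and Gu, Wang, and Kubica \cite{GuPTAS} approximate the minimum weight within a factor $1+\eps$ in polynomial time, and discuss extensions to noisy syndromes. This gives a radius of $(1-\eps)d/2$. It does not by itself give a threshold, since at a fixed error rate the permitted excess weight is much larger than $d$. Second, Ref.~\cite{Planar} attains the full radius in polynomial time for planar local stabilizer codes, with an application to destructive readout. That decoding problem is two-dimensional, whereas repeated measurement gives a three-dimensional one. Third, Zhao, Yuan, and Liu \cite{Zhao} find the exact minimum in linear expected time at low noise (see also Ref.~\cite{Gibney}). Their worst-case time is exponential, and their bound on the probability of exceeding a polynomial time limit is only inverse polynomial.

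Here, we obtain all three properties with one algorithm, for code-capacity, phenomenological, and circuit noise. To our knowledge, it is the first decoder for triangular color codes proved to attain the full fault distance under repeated noisy measurement in worst-case polynomial time. It also has a threshold with the optimal exponent. Both results follow from one inequality, which compares the output with each competing correction separately. The error in this comparison is proportional to the amount by which their difference \emph{exceeds} the fault distance, so it vanishes on the shortest logical errors.

Several ingredients are borrowed. Patching and dynamic programming over cuts with few crossings come from geometric approximation schemes \cite{Arora,Mitchell}, and related methods are applied to decoding in Refs.~\cite{Walters,GuPTAS,Planar}. Splitting off a smallest dense region follows Bartal, Gottlieb, and Krauthgamer \cite{BGK}. Local search with small moves is familiar from expander codes \cite{LTZ}. Our contribution is a decomposition of undetectable fault sets (Lemma~\ref{lem:dec}) and its use to analyze local search with large moves.

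\section{Triangular 4.8.8 color codes\\ and their faults}
The data qubits occupy the nodes of a triangular patch of the 4.8.8 lattice. Each face has weight four or eight and supports one $X$-type and one $Z$-type generator. The faces and the three boundaries are colored red, green, and blue, so that every qubit is incident with exactly one face or boundary of each color. Two qubits joined by an edge share two of these three regions. Each boundary supports a logical $X$ and a logical $Z$ operator of weight $d$.

A memory experiment starts in a code state and applies $T\ge0$ noisy rounds of syndrome measurement, followed by one perfect round. A \emph{detector} is either the change in the reported value of a generator between successive rounds, or a \emph{flag}, by which we mean an auxiliary outcome that is deterministic in the absence of faults. There are three kinds of \emph{elementary fault}:
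\begin{enumerate}
\item An $X$ or $Z$ error on qubit $q$ just before round $t$. This flips the round-$t$ detectors of the generators with which it anticommutes.
\item An error in the reported value of a generator in round $t\le T$. This flips its detectors in rounds $t$ and $t+1$.
\item The flip of one flag.
\end{enumerate}

Sets of faults are added modulo two, and $|x|$ is the size of $x$. The \emph{syndrome} $\partial x$ is the set of detectors flipped by $x$. We write $\lambda(x)\in\mathbb F_2^6$ for the parities, on each of the three boundaries, of the $X$ and $Z$ parts of the final data error. Both maps are linear, and together they form the \emph{effect} of $x$. A set $z$ is \emph{undetectable} if $\partial z=\emptyset$. It is \emph{logical} if it is undetectable and $\lambda(z)\ne0$, which means that it applies a nontrivial logical operator.

A \emph{local fault model} is a list of $N$ possible faults, placed in spacetime with bounded density, such that
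\begin{itemize}
\item each fault has the same effect as a set of elementary faults within a bounded distance of it, and
\item each elementary fault has the same effect as a set of faults within a bounded distance of it.
\end{itemize}
For pure bit-flip noise, one Pauli type is omitted throughout. ``Bounded'' and ``constant'' always mean independent of $d$ and $T$. Thus $N=\Theta(d^2(T+1))$.

The \emph{fault distance} $D$ is the smallest size of a logical set. For elementary faults $D=d$, because the accumulated data error must be a logical operator. Hence $D=\Theta(d)$ in any local model. When the faults $e$ occur, a \emph{correction} is a set $c$ with $\partial c=\partial e$. Decoding fails if $e+c$ is logical.

We divide spacetime into cells of constant size, indexed by $\mathbb Z^3$. The cells are large enough that a fault flips only detectors whose cell coordinates differ from its own by at most one. Two faults that flip a common detector are then at most two cells apart in each coordinate. We fix constants $\nu$, $\Delta$, and $\mu\ge1$ such that a cell contains at most $\nu$ faults, a fault flips at most $\Delta$ detectors, and a detector is flipped by at most $\mu+1$ faults. A \emph{box} is a rectangular block of cells, and a \emph{cube of side $r$} is an $r\times r\times r$ box.

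\section{Fault-tolerant decoding\\ via local search}
Call a set of faults \emph{$K$-sparse} if every cube of side $r$ contains at most $Kr$ of its members, for every $r\ge1$. A straight string is sparse for a constant $K$, however long it is. So is a branching network made of a bounded number of straight strings.

Fix $0<\eps<1$, and let $K=O(\eps^{-3})$ be the constant supplied by Lemma~\ref{lem:dec} below. Decoding has three steps:
\begin{enumerate}
\item Find any correction $c$, for example by Gaussian elimination.
\item Find an undetectable set $z$ such that $|c+z|\le|c+z'|$ for every $K$-sparse undetectable set $z'$.
\item If $|c+z|<|c|$, replace $c$ by $c+z$ and return to step 2. Otherwise, output $c$.
\end{enumerate}

\begin{theorem}\label{thm:main}
In any local fault model, this procedure can be carried out deterministically in time $N^{O(\eps^{-3})}$ for every syndrome. Its output satisfies
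\begin{align}
|c|-|c+z|&\le\eps|z| &&\text{for undetectable }z,\label{eq:all}\\
|c|-|c+z|&\le\eps(|z|-D) &&\text{for logical }z.\label{eq:log}
\end{align}
\end{theorem}

The proof has three parts. We show that step 2 is efficient, that a few detectors can always be joined cheaply, and that every undetectable set is therefore a sum of sparse ones with little extra weight.

\begin{lemma}[Search]\label{lem:search}
Step 2 can be carried out in time $N^{O(K)}$.
\end{lemma}
\begin{proof}
Put $g(x)=|x\setminus c|-|x\cap c|$. Then $|c+x|=|c|+g(x)$, and $g$ is additive over disjoint sets. Let $k=48\Delta K$, and let $B_0$ be the smallest box containing all faults.

For each box $B\subseteq B_0$ and each set $\sigma$ of at most $k$ detectors, we store a set $x(B,\sigma)$ of faults in $B$ with syndrome $\sigma$, if one is found. For a single cell, we minimize $g$ by exhaustive search. For a larger box, we minimize $g$ over the unions
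\[
x(B_1,\sigma_1)\cup x(B_2,\sigma_2).
\]
Here $B_1,B_2$ range over the ways of cutting $B$ by one plane between layers of cells, and $\sigma_1,\sigma_2$ range over sets of at most $k$ detectors with $\sigma_1+\sigma_2=\sigma$. We return $z=x(B_0,\emptyset)$. There are $O(N^2)$ boxes and $N^{O(k)}$ detector sets, which gives the running time.

Let $z'$ be $K$-sparse and undetectable. We cut $B_0$ recursively into single cells as follows. A box $B$ whose longest side is $r\ge2$ contains at most $Kr$ faults of $z'$. There are $r-1$ cutting planes perpendicular to that side, and each fault lies within two layers of at most four of them. We choose a plane that has at most $4Kr/(r-1)\le8K$ faults of $z'\cap B$ within two layers.

Consider any box $B$ in this recursion. Since $\partial z'=\emptyset$, a detector flipped by $z'\cap B$ is flipped both by a fault of $z'$ inside $B$ and by a fault of $z'$ outside $B$. The inside fault lies within two layers of a face of $B$ that was created by cutting a box containing $B$. Each of the at most six such faces accounts for at most $8K$ faults, so $|\partial(z'\cap B)|\le k$. By induction from single cells, $x(B,\partial(z'\cap B))$ is defined and has $g$-value at most $g(z'\cap B)$. At $B=B_0$ this gives $g(z)\le g(z')$.
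\end{proof}

The next lemma is the only part of the proof of Theorem~\ref{thm:main} that uses the structure of the color code. It holds uniformly in the bulk, at the boundaries, and at the corners.

\begin{lemma}[Patching]\label{lem:patch}
There is a constant $a$ with the following property. Suppose that $x$ lies in a cube of side $r$ and that $|\partial x|\le m$, where $m\ge1$. Then there is an $am$-sparse set $y$ with the same effect as $x$ and with $|y|\le a\,r\,m^{2/3}$.
\end{lemma}
\begin{proof}
Passing to elementary faults and back moves faults by a bounded distance, and increases sizes and sparsity constants by at most bounded factors. We may therefore assume that all faults are elementary. Any set of $n$ detectors near the cube has $n=O(r^3)$, and hence $n=O(rn^{2/3})$. Flipped flags can thus be reproduced one at a time within the stated bounds. The two Pauli types can be treated separately, so consider $X$ errors and $Z$-type generators.

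Define a \emph{site} to be either a pair (face, round) or one of the three boundaries. Boundary sites have no time label, and flipping one means flipping its bit of $\lambda$. A data error flips one site of each color. A measurement error flips two sites of the same color. Let $\sigma$ be the set of sites flipped by $x$, and put $n=|\sigma|\le m+3$. Its red, green, and blue parts satisfy
\begin{equation}\label{eq:parity}
|\sigma_R|\equiv|\sigma_G|\equiv|\sigma_B|\pmod2.
\end{equation}
If $\sigma$ is empty, there is nothing to construct.

Let $G$ be the graph on pairs $(q,t)$ of a qubit and a round. Its edges join lattice neighbors in the same round, and join $(q,t)$ to $(q,t+1)$. A vertex is \emph{incident} with the three sites that a data error there would flip. For each site of $\sigma$, choose an incident vertex within a bounded distance of the cube. One exists because some fault of $x$ flips that site.

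Among any $j\ge2$ of the chosen points, two are within distance $O(rj^{-1/3})$, by the pigeonhole principle. Join these two by a straight segment, discard one of them, and repeat. As in Ref.~\cite{Few}, this connects all the points by $n-1$ segments of total length $O(rn^{2/3})$.

The vertices of $G$ fill a triangular prism, which is convex. Every point of the prism is within a bounded distance of a vertex, and nearby vertices are joined by paths of bounded length. Each segment can therefore be followed, within a bounded distance, by a path in $G$ with $O(1+\text{length})$ vertices. Let $U$ consist of the chosen vertices and these paths. It is connected, and $|U|=O(n+rn^{2/3})=O(rn^{2/3})$.

Let $F$ contain the data error at each vertex of $U$. Whenever $(q,t)$ and $(q,t+1)$ are both in $U$, let $F$ also contain the round-$t$ measurement errors of the faces incident with $q$. We claim that some $y\subseteq F$ flips exactly $\sigma$. By linear duality, it suffices to take a function $\phi$ from sites to $\mathbb F_2$ that sums to zero on the sites flipped by each member of $F$, and to show that it sums to zero on $\sigma$.

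At each vertex of $U$, the values of $\phi$ on the incident sites form a triple $(\phi_R,\phi_G,\phi_B)$ with zero sum. Across a spacelike edge two sites are shared, so the triple is unchanged. Across a timelike edge, the measurement errors force the values on faces to agree, and the boundary sites are the same. The triple is therefore constant on $U$. Every site of $\sigma$ is incident with $U$, so Eq.~\eqref{eq:parity} gives
\[
\sum_{v\in\sigma}\phi(v)=|\sigma_R|\,(\phi_R+\phi_G+\phi_B)=0.
\]
This proves the claim.

Finally, $|y|=O(|U|)=O(rm^{2/3})$. The set $y$ lies within a bounded distance of at most $n$ segments or points. Each of these contributes $O(s)$ faults to any cube of side $s$, so $y$ is $O(m)$-sparse.
\end{proof}

The exponent $2/3$ is less than one. A region crowded with faults can therefore be cut out and closed up at a cost that is small compared with its contents.

\begin{lemma}[Decomposition]\label{lem:dec}
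There is a constant $K=O(\eps^{-3})$ such that every undetectable set $z$ is a sum $z_0+z_1+\dots+z_n$ of $K$-sparse undetectable sets, with $\lambda(z_0)=\lambda(z)$ and
\begin{equation}\label{eq:dec}
\sum_{i=0}^n|z_i|\le|z|+\eps\,(|z|-|z_0|).
\end{equation}
\end{lemma}
\begin{proof}
Choose an integer $\kappa=O(\eps^{-3})$ such that $\kappa\ge16\nu$ and
\[
\eta:=3a(192\Delta)^{2/3}\kappa^{-1/3}\le\eps/3.
\]
Put $m=192\Delta\kappa$ and $K=64\kappa+am$. Call a cube of side $r$ \emph{dense} if it contains more than $\kappa r$ faults of $z$. If no cube is dense, take $z_0=z$.

Otherwise, let $Q$ be a dense cube of smallest side $r$. Since $\nu r^3>\kappa r$, we have $r>4$. Let $Q_j$ be $Q$ enlarged by $j$ layers on every side. The cube $Q_r$ has side $3r$ and is covered by 64 cubes of side $r-1$, none of which is dense. It therefore contains at most $64\kappa r$ faults of $z$. It follows that $z\cap Q_r$ is $64\kappa$-sparse: for cubes of side less than $r$ we use minimality, and for the others we use this total.

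The shells $Q_j\setminus Q_{j-2}$ with $j=2,4,\dots,2\lfloor r/2\rfloor$ are disjoint, and there are at least $r/3$ of them. One of them contains at most $192\kappa$ faults of $z$. For this $j$, let $x=z\cap Q_j$. A detector flipped by $x$ is also flipped by a fault of $z$ outside $Q_j$, so it is flipped by a fault of $x$ in the shell. Hence $|\partial x|\le m$.

Lemma~\ref{lem:patch} gives an $am$-sparse set $y$ with the same effect as $x$. Since $|x|>\kappa r$,
\[
|y|\le3ar\,m^{2/3}=\eta\kappa r\le\eta|x|.
\]
Now define
\[
z_1=x+y,\qquad z'=z+z_1=(z\setminus x)+y.
\]
The set $z_1$ is $K$-sparse and undetectable, with $\lambda(z_1)=0$. The set $z'$ is undetectable, with $\lambda(z')=\lambda(z)$ and $|z|-|z'|\ge(1-\eta)|x|>0$. Moreover,
\[
|z_1|\le(1+\eta)|x|\le(1+\eps)\,(|z|-|z'|),
\]
because $(1+\eta)/(1-\eta)\le1+\eps$ when $\eta\le\eps/3$ and $\eps<1$.

We repeat the construction with $z'$ in place of $z$. The size decreases each time, so we reach a set $z_0$ with no dense cube. The bounds on the pieces telescope to
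\[
\sum_{i\ge1}|z_i|\le(1+\eps)(|z|-|z_0|),
\]
which is Eq.~\eqref{eq:dec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every replacement in step 3 lowers $|c|$, so step 2 is run at most $N+1$ times. Lemma~\ref{lem:search} then gives the running time.

At termination, no $K$-sparse undetectable set lowers $|c|$. Equivalently, at most half of any such set lies in $c$. Decompose $z$ as in Lemma~\ref{lem:dec}. Every fault of $z$ belongs to at least one $z_i$, so
\[
2|z\cap c|\le\sum_i2|z_i\cap c|\le\sum_i|z_i|\le|z|+\eps(|z|-|z_0|).
\]
Since $|c|-|c+z|=2|z\cap c|-|z|$, this proves Eq.~\eqref{eq:all}. If $z$ is logical, then so is $z_0$. In that case $|z_0|\ge D$, which proves Eq.~\eqref{eq:log}.
\end{proof}

The decoder never computes the decomposition. It enters only the analysis, so it may depend on the unknown faults.

\section{Syndrome measurement circuits}
Suppose that a round is a Clifford circuit of bounded depth, with gates of bounded range and a bounded density of fresh ancillary qubits. Suppose also that each generator is read from its own local set of outcomes, that any further outcomes are flags, and that every data qubit has an idle location before each round. We list as faults all Pauli errors at individual preparations, gates, idle locations, and measurements.

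Each such fault propagates to a bounded set of nearby data errors and flipped outcomes by the end of its round. Conversely, each elementary fault is an idle fault or a measurement fault. The model is therefore local, and a correlated error caused by one faulty gate has weight one for the decoder. This covers the cat-state circuits of Ref.~\cite{Stephens}, if their error-detecting outcomes are passed to the decoder as flags.

The value of $D$ depends on the circuit. Distance-preserving flag circuits for color codes are studied in Ref.~\cite{Chamberland}. For completeness, we check that $D=d$ is attainable on the 4.8.8 lattice, using Shor's verified cat states \cite{Shor}. We measure the generators in six stages, one for each color and Pauli type. A generator $P^{\otimes w}$, with $P\in\{X,Z\}$ and $w\le8$, is measured as follows:
\begin{enumerate}
\item Prepare a $w$-qubit cat state.
\item In each of four successive passes, measure every parity $Z_iZ_{i+1}$ of the cat state with a fresh ancilla as the CNOT target. These outcomes are flags.
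\item Apply controlled-$P$ from each cat qubit to its data qubit, and measure the cat qubits in the $X$ basis.
\end{enumerate}

Suppose that this gadget contains $k$ faults and flips no flag. We claim that the $X$ and $Z$ parts of the data error it creates each have weight at most $k$, up to the generator. If $k\le3$, one pass is free of faults. During that pass the bit-flip error on the cat state is either trivial or $X^{\otimes w}$, and the latter propagates to the generator. Every later fault, and every fault acting directly on the data, affects at most one data qubit. If $k\ge4$, the $P$-type part has weight at most $w/2\le k$ up to the generator. The other part arises only from faults acting directly on data qubits. This proves the claim.

The gadgets do not spread existing data errors to other data qubits. A logical set therefore needs at least $d$ faults, and $d$ idle faults along a boundary suffice. Thus $D=d$.

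\section{Analytical results}
We first consider arbitrary sets of faults. Call two sets \emph{equivalent} if they have the same effect.

\begin{theorem}\label{thm:dist}
For any number of rounds, the decoder corrects every set $e$ of fewer than $D/2$ faults. Furthermore, suppose that
\[
|e|<\frac D2+\frac{1-\eps}{2\eps}
\]
and that the decoder fails. Then its output is no heavier than any set equivalent to $e$, so exact minimum-weight decoding also fails or encounters a tie.
\end{theorem}
\begin{proof}
Suppose that decoding fails, and let $e^*$ be a lightest set equivalent to $e$. Then $z=c+e^*$ is logical. Put $\delta=|c|-|e^*|$, so that $|z|\le\delta+2|e^*|$. Equation~\eqref{eq:log} gives $\delta\le\eps(\delta+2|e^*|-D)$, and hence
\[
(1-\eps)\,\delta\le\eps\,(2|e|-D).
\]
If $|e|<D/2$, then $\delta<0$ and $|z|<2|e^*|<D$, which is impossible. Under the weaker hypothesis, $\delta<1$. Since $\delta$ is an integer, $\delta\le0$.
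\end{proof}

No decoder has a larger radius, because the two halves of a smallest logical set have the same syndrome and are inequivalent. The second statement shows that, in polynomial time, we can also match exact minimum-weight decoding, apart from ties, for any fixed number of faults beyond the radius.

Next, we consider random faults. The noise is \emph{local stochastic} with rate $p$ if $\Pr[x\subseteq e]\le p^{|x|}$ for every set $x$. This includes independent failures of circuit locations with probability $p$.

\begin{theorem}\label{thm:thr}
Let $p_0=(2\mu)^{-2/(1-\eps)}$. For local stochastic noise of rate $p<p_0$,
\begin{equation}\label{eq:thr}
\Pr[\text{failure}]\le A(p)\,N\,(2\mu)^D\,p^{\lceil D/2\rceil},
\end{equation}
where $A(p)$ is finite, nondecreasing in $p$, and independent of $d$ and $T$.
\end{theorem}
\begin{proof}
Call a nonempty undetectable set \emph{irreducible} if it has no nonempty proper undetectable subset. If decoding fails, $e+c$ is a disjoint union of irreducible sets, and at least one of them, $u$, is logical. Every fault of $u$ belongs to exactly one of $e$ and $c$, so $|c|-|c+u|=|u|-2|u\cap e|$. Write $|u|=D+j$. Equation~\eqref{eq:log} gives
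\[
|u\cap e|\ge h_j:=\left\lceil\frac{D+(1-\eps)j}{2}\right\rceil.
\]
For a fixed $u$, this event has probability at most $2^{D+j}p^{h_j}$.

We count irreducible sets as in Ref.~\cite{DKP}. Start from one fault of $u$. Any nonempty proper subset of $u$ flips some detector. Take the first such detector in a fixed order. The set $u$ must contain a further fault that flips it, and there are at most $\mu$ candidates. Hence there are at most $N\mu^{\ell-1}$ irreducible sets of size $\ell$.

Finally, $h_j\ge\lceil D/2\rceil+b_j$, where
\[
b_j=\max\{0,\,((1-\eps)j-1)/2\}.
\]
A union bound gives Eq.~\eqref{eq:thr} with $A(p)=\sum_{j\ge0}(2\mu)^jp^{b_j}$. This series converges when $2\mu\,p^{(1-\eps)/2}<1$, that is, when $p<p_0$.
\end{proof}

For $p<p_0$ we have $2\mu\sqrt p<1$. The failure probability therefore decays exponentially in $d$ whenever $T=e^{o(d)}$, and the threshold is at least $p_0$. As $\eps\to0$, this bound approaches $1/(4\mu^2)$, which is what the same count gives for exact minimum-weight decoding.

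The power of $p$ in Eq.~\eqref{eq:thr} is optimal. Let faults occur independently with probability $p\le1/2$, and split a smallest logical set into parts of sizes $\lceil D/2\rceil$ and $\lfloor D/2\rfloor$. Whatever happens outside this set, the two parts give the same syndrome and are inequivalent. Every decoder therefore fails with probability at least $p^{\lceil D/2\rceil}(1-p)^{\lfloor D/2\rfloor}$.

We now specialize to the three standard noise models. For \emph{code-capacity noise}, $T=0$ and $D=d$. The radius $(d-1)/2$ was already attained in this case by Ref.~\cite{Planar}. Theorem~\ref{thm:thr} attains it together with a threshold and the exponent $(d+1)/2$.

For \emph{phenomenological noise}, again $D=d$, and any $(d-1)/2$ data and measurement errors are corrected. With bit flips, a detector is flipped by at most eight data errors and two measurement errors. Thus $\mu=9$, and $p_0\to1/324\approx0.0031$ as $\eps\to0$. This is only a lower bound on the threshold.

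For \emph{circuit noise}, the decoder attains the fault distance of the circuit that is used. With the verified cat states described above, it corrects any $(d-1)/2$ faulty locations and fails with probability $O(N(Cp)^{(d+1)/2})$ for a constant $C$. Table~\ref{tab} compares these guarantees with earlier ones.

\begin{table*}
\begin{tabular}{lllllc}
\hline\hline
Decoding algorithm & Geometry & Radius & Failure probability & Worst-case time & Ref.\\
\hline
{\it Local search} & {\it Spacetime} & $\lfloor(D-1)/2\rfloor$ & $O(N(Cp)^{\lceil D/2\rceil})$ & {\it Polynomial} & {\it This work}\\
\hline
Exact minimum weight & Spacetime & $\lfloor(D-1)/2\rfloor$ & $O(N(Cp)^{\lceil D/2\rceil})$ & Exponential & \cite{Landahl,DKP,Zhao}\\
Graph matching & Spacetime & Less than $(d-1)/2$ & Numerical estimate & Polynomial & \cite{Stephens}\\
Approximation schemes & Plane, with extensions & $(1-\eps)d/2$ & --- & Polynomial & \cite{Walters,GuPTAS}\\
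Planar full-radius decoding & Plane & $\lfloor(d-1)/2\rfloor$ & --- & Polynomial & \cite{Planar}\\
\hline\hline
\end{tabular}
\caption{Guarantees for decoding color codes. The failure probability refers to a sufficiently small fixed rate $p$. A dash indicates that we know of no corresponding bound.}
\label{tab}
\end{table*}

The decoder can be combined with others without losing its radius. First, an exact minimum-weight correction satisfies Eqs.~\eqref{eq:all} and \eqref{eq:log}. We may therefore interleave our algorithm with that of Ref.~\cite{Zhao} and accept whichever finishes first. Their Theorem 1, which also applies to classical sparse parity checks, gives an exact minimum in linear expected time under sufficiently weak local stochastic noise. The combination satisfies Theorems~\ref{thm:dist} and \ref{thm:thr}, takes polynomial time in the worst case, and takes $O(N)$ expected time at low noise.

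Second, we may use our algorithm when at most $\Delta D/2$ detectors are flipped, and any other decoder otherwise. The radius is unchanged. For independent faults at a fixed rate $0<p\le1/2$, there are $\Omega(N)$ detectors that flip independently with probability at least $p$, while $D=O(d)$. The first case then has vanishing probability as $d$ grows, so the threshold of the other decoder is retained.

\section{Summary and further work}
We have given a deterministic polynomial-time decoder for triangular 4.8.8 color codes that attains the full fault distance of local measurement circuits and has a threshold with the optimal exponent. Neither of the two losses of distance identified in Ref.~\cite{Stephens} is therefore a necessary cost of polynomial-time decoding. The proof of Lemma~\ref{lem:patch} uses only the coloring, the local geometry, and the convexity of the patch, so the theorems also hold for triangular 6.6.6 codes.

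Two limitations should be stated plainly. The degree of the polynomial is far too large for practical use. In addition, our lower bound on the threshold is well below the numerical estimates for matching decoders, such as $0.0208$ in Ref.~\cite{Stephens} and $0.0313$ in Ref.~\cite{Liu} for phenomenological noise, and we have not simulated the algorithm. It would be useful to find the smallest $K$ for which local search attains the full distance. It also remains open whether its threshold approaches that of the integer program as $\eps\to0$.

\end{document}
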